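\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lst}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{opt}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator*{\pr}{\mathbb{P}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Learning Halfspaces with General Massart Noise:\\ Quasi-Polynomial Algorithms via Small Covers}
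\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diakonikolas, Kane, Kontonis, Tzamos and Zarifis studied halfspaces under \emph{general Massart noise}, where the label of each point $x$ is flipped with an unknown probability $\eta(x)\le 1/2$. Equivalently, the labels are only assumed to have a linear Bayes classifier. For Gaussian inputs they reached error $\opt+\eps$ in time $d^{O(\log 1/\eps)}2^{\poly(1/\eps)}$ and proved a statistical query (SQ) lower bound of $d^{\Omega(\log1/\eps)}$. For $\eps=1/d$, these bounds leave open whether the problem is quasi-polynomial or exponential.

We show that it is quasi-polynomial. We give a proper learner that runs in time $(d/\eps)^{O(\log 1/\eps)}$, which matches the lower bound up to the constant in the exponent whenever $\eps\ge 1/\poly(d)$. We also obtain (1) a $2^{\polylog(d/\eps)}$-time learner for the uniform distribution on the hypercube and (2) the same two bounds for reliable agnostic learning of halfspaces. All of the results extend to unknown marginals of bounded density with respect to the Gaussian or the uniform distribution.

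Our learner searches a cover, as do those that Klivans, Stavropoulos and Vasilyan developed for learning with distribution shift. The main new tool builds a small cover of the candidate normals without enumerating a subspace.
\end{abstract}

\section{Introduction}

Linear classifiers are often justified by the assumption that the best possible classifier is linear. In learning theory this assumption is known as general Massart noise: the labels of a halfspace are flipped with a probability $\eta(x)\le1/2$ that may depend on $x$ in any way. In econometrics it is the binary response model of Manski \cite{Man85}. The polynomial-time algorithms for such labels need more. They require $\eta(x)$ to stay away from $1/2$, either everywhere or on most of the space.

The work \cite{DKKTZ22} was the first to drop this requirement. Under the Gaussian distribution, it showed that the dependence on the dimension is $d^{\Theta(\log1/\eps)}$ for SQ algorithms, where $\eps$ is the excess error. The running time of its algorithm, however, carries a further factor of $2^{\poly(1/\eps)}$. Factors at least this large also appear in the worst-case bounds for the related problem of reliable learning \cite{DRZ24,DIKM26}. In both problems it has remained open whether an exponential dependence on $1/\eps$ is needed.

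\subsection{Our Results}

We show that it is not needed. Under the Gaussian distribution, halfspaces with general Massart noise can be properly learned to error $\opt+\eps$ from $d^{O(\log1/\eps)}$ examples in time $(d/\eps)^{O(\log1/\eps)}$. No assumption is made on the threshold of the halfspace. For $\eps\ge1/\poly(d)$ the running time is $d^{O(\log1/\eps)}$, so the lower bound of \cite{DKKTZ22} is tight.

The same algorithm runs in quasi-polynomial time on the hypercube. There we know of no earlier bound better than that of agnostic learning, even for noise rates bounded by a constant below $1/2$. The algorithm also gives quasi-polynomial reliable learners in both settings. Table~\ref{tab} compares the bounds.

\begin{table}[h]\centering
\begin{tabular}{c l l l l}
\toprule
&\textbf{Problem}&\textbf{Marginal}&\textbf{Run-time}&\textbf{Reference}\\\midrule
1&General Massart&Gaussian&$d^{O(m)}\,2^{\poly(1/\eps)}$&\cite{DKKTZ22}\\
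2&General Massart&Gaussian&$d^{O(m)}\,2^{O(m^2)}$&Theorem~\ref{thm:gauss}\\\midrule
3&General Massart&Hypercube&$d^{\tilde O(1/\eps^2)}$&\cite{KKMS08,DGJSV10}\\
4&General Massart&Hypercube&$2^{\polylog(d/\eps)}$&Theorem~\ref{thm:cube}\\\midrule
5&Reliable&Gaussian&$d^{O(m)}\,2^{\poly(1/\eps)}$&\cite{DRZ24}\\
6&Reliable&Gaussian&$d^{O(m)}\exp(m^{O(m)})$&\cite{DIKM26}\\
7&Reliable&Gaussian&$d^{O(m)}\,2^{O(m^2)}$&Theorem~\ref{thm:reliable}\\
8&Reliable&Hypercube&$2^{\polylog(d/\eps)}$&Theorem~\ref{thm:reliable}\\
\bottomrule
\end{tabular}
\caption{Upper bounds for learning an arbitrary halfspace to excess error $\eps$, where $m=\log(1/\eps)$. Rows 2, 4, 7 and 8 also hold for every $\sigma$-smooth marginal (Definition~\ref{def:smooth}), with $\sigma\eps$ in place of $\eps$. Section~\ref{sec:sq} discusses lower bounds.}
\label{tab}
\end{table}

Three limitations remain. We do not know whether the factor $2^{O(m^2)}$ is necessary when $d=\eps^{-o(1)}$. On the hypercube our exponent is a large power of $\log(d/\eps)$. Our method does not cover general log-concave marginals.

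\subsection{Techniques}

\paragraph{Learning through a Cover.}
We search a cover, as \cite{KSV24} did for learning under distribution shift. One first builds a short list of candidates that contains a good approximation of the target's normal. A candidate and a nearby halfspace can disagree, up to a small tail, only in a band around the candidate's boundary. Once the list is short, a brute-force test over its members finishes the job. In \cite{KSV24} the list is a grid in a subspace retrieved from the moments of the positive examples. With noisy labels, the subspaces that moments provide have dimension $\poly(1/\eps)$, and a grid in them has exponential size. We therefore need a different way to build the list.

\paragraph{Retrieving a Direction from a One-Sided Set.}
Subspace retrieval in \cite{KSV24} rests on a variance reduction lemma for a convex set $A$ contained in a halfspace. Its proof examines the set at a distance that is a large multiple of the threshold plus $\sqrt{\log(1/\gamma(A))}$. We work at the same distance, but we use a first moment and do not need convexity. Place a Gaussian at a random center $u$ and condition it on $A$. With inverse-polynomial probability, $u$ lies far on the wrong side of the halfspace. The conditioning must then move the mean a long way along the normal. The conditioning event is not unlikely enough to move it far in any other direction as well. So the displacement of the mean points along the normal, and polynomially many trials give a list of constant accuracy.

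\paragraph{From Noisy Labels to a One-Sided Set.}
We cannot evaluate $\rho(x)=\E[y\mid x]$. We can, however, learn a smoothed version of $\rho$ to error $\eps^{C}$ with polynomials of degree $O(C\log1/\eps)$. If the smoothed function exceeds $\poly(\eps)$ at a point, then that point cannot lie far on the negative side of the target. Thresholding the polynomial thus gives an explicit set to which the previous step applies.

\paragraph{Refining the Cover.}
Suppose a candidate is within distance $2^{-j}$ of the target. If the band around it carries little of the mass of $|\rho|$, the candidate is already good. Otherwise, the labels in the band satisfy a one-sided constraint in the direction of the \emph{difference} between the target and the candidate. Retrieving that direction to constant accuracy halves the distance. In the Gaussian case, $O(\log1/\eps)$ rounds suffice.

\subsection{Related Work}

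\paragraph{Massart and Tsybakov Noise.}
For noise rates bounded by $\eta<1/2$, homogeneous halfspaces can be learned to error $\opt+\eps$ in polynomial time under log-concave marginals \cite{DKTZ20}. This extends to Tsybakov noise with a fixed exponent \cite{DKKTZ21}. Without assumptions on the marginal, error $\eta+\eps$ is achievable in polynomial time \cite{DGT19}, but error $\opt+\eps$ is not achievable by efficient SQ algorithms \cite{CKMY20,NT22}. With arbitrary labels, the SQ complexity under the Gaussian is $d^{\tilde\Theta(1/\eps^2)}$ \cite{KKMS08,DKPZ21}.

The closest earlier work is \cite{DKKTZ22}. It restricts the examples to a band, finds a subspace from moments of degree $O(\log1/\eps)$, and guesses an update in that subspace. We keep the use of bands, which is the localization technique of \cite{ABL17}, and the idea of guessing updates. The difference is that each of our successful guesses halves the distance to the target.

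\paragraph{Reliable Learning.}
This model is due to \cite{KKM12}. The Gaussian algorithm of \cite{DRZ24} is faster than row 5 when the optimal halfspace is nearly balanced, and in that case it has a better dependence on $d$ than ours. The recent partitioning method of \cite{DIKM26} also treats intersections of halfspaces and a weaker notion of smoothness. We improve on its dependence on $\eps$ for a single halfspace and marginals of bounded density.

\paragraph{Covers and Smoothing.}
Sudakov's inequality \cite{Sud69} implies that the directions in which a set of large Gaussian measure is bounded have a small net. Lemma~\ref{lem:probe} can be read as an algorithmic form of this fact. Random directions were used to list the vertices of a polytope from an optimization oracle in \cite{BKK23}. Gradients of smoothed labels were used for learning with membership queries in \cite{DKKTZ24}. We learn the smoothed function with the low-degree algorithm of \cite{LMN93}.

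\subsection{Preliminaries}

Let $d\ge2$ and let $\gamma$ be the standard Gaussian measure on $\R^d$. The \emph{reference measure} $\mu$ is either $\gamma$ or the uniform measure on $\{\pm1\}^d$. Norms of functions are taken in $L^p(\mu)$ unless we say otherwise. For an affine function $\ell(x)=w\cdot x+t$ we have $\|\ell\|_2^2=\|w\|^2+t^2$. A halfspace is a function $\sign(\ell)$, where $\sign(0)=1$ and constant functions are allowed. We write $\psi^{\le1}$ for the orthogonal projection of $\psi$ onto the affine functions. Arithmetic on reals and drawing a Gaussian have unit cost.

\begin{definition}[Smooth Marginal]\label{def:smooth}
For $\sigma\in(0,1]$, a distribution $Q$ is $\sigma$-smooth with respect to $\mu$ if $Q(E)\le\mu(E)/\sigma$ for every measurable $E$.
\end{definition}

\paragraph{Learning Setup.}
The learner knows $\mu$ and $\sigma$. It receives independent examples $(x,y)\sim\D$, where $y\in\{\pm1\}$ and the marginal $Q$ of $x$ is unknown and $\sigma$-smooth. The case $\sigma=1$ is $Q=\mu$.
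\begin{itemize}
\item[(a)] (General Massart noise.) Some halfspace $f$ satisfies $f(x)\E[y\mid x]\ge0$ almost surely. The learner must output $h$ with $\pr[h(x)\ne y]\le\opt+\eps$, where $\opt=\pr[f(x)\ne y]$.
\item[(b)] (Reliable learning.) The labels are arbitrary. Let $\opt_-$ be the infimum of $\pr[f(x)=-1,y=1]$ over halfspaces $f$ with $\pr[f(x)=1,y=-1]=0$. The learner must output $h$ with $\pr[h(x)=1,y=-1]\le\eps$ and $\pr[h(x)=-1,y=1]\le\opt_-+\eps$.
\end{itemize}
We treat both problems through the following form of access to a function.

\begin{definition}[Sampler]
A sampler for a function $\psi$ with values in $[-1,1]$ returns independent copies of a pair $(x,\xi)$ such that $\E[\xi\varphi(x)]=\E_\mu[\psi\varphi]$ and $\E[\xi^2\varphi(x)^2]\le\|\varphi\|_2^2$ for all $\varphi\in L^2(\mu)$.
\end{definition}

Multiplying $\xi$ by $\one_B(x)$ turns a sampler for $\psi$ into one for $\psi\one_B$.

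\section{Proper Learners for Noisy Halfspaces}

\subsection{Warm-up: Sets Contained in a Halfspace}

Suppose first that we can test membership in a set $A\subseteq\R^d$, and that almost all of $A$ lies in an unknown halfspace. Given a parameter $R$, the procedure $\textsc{Probe}(A)$ draws independent points $u,g_1,\dots,g_n\sim\gamma$, where $n=\lceil de^{2R^2}\rceil$. It computes
\[
\hat v=\frac1n\sum_{i=1}^n g_i\,\one\Big\{\frac{u+g_i}{\sqrt2}\in A\Big\}
\]
and returns $\hat v/\|\hat v\|$, or any unit vector if $\hat v=0$.

\begin{lemma}[Direction Retrieval from a Set]\label{lem:probe}
Let $b\ge2$, let $R=10^4b$, and let $a$ be a unit vector. Suppose that
\[
\gamma(A)\ge e^{-b^2}\qquad\text{and}\qquad\gamma\big(A\cap\{z:a\cdot z<-b\}\big)\le e^{-5R^2}.
\]
Then $\textsc{Probe}(A)$ returns a vector within distance $0.1$ of $a$ with probability at least $e^{-2R^2}/4$.
\end{lemma}

The success probability does not depend on $d$, and it is $\poly(\eps)$ when $b=O(\sqrt{\log1/\eps})$. The proof is in Appendix~\ref{app:probe}.

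\subsection{Halfspaces with General Massart Noise}

Our algorithms depend on a signal level $\tau\in(0,1/10]$. On the hypercube we also require $\tau\le1/d$. Set $\Lambda=\ln(1/\tau)$. Let $\kappa=1/2$ in the Gaussian case and $\kappa=(80\Lambda)^{-1/2}$ on the hypercube. Define
\begin{equation}\label{eq:par}
\begin{gathered}
s_0=1+\sqrt{2\Lambda},\qquad s=4(s_0+1),\qquad\theta=\frac{\kappa\tau}{8},\\
b=\frac{s+\sqrt{2\ln(1/\theta)}}{\kappa},\qquad R=10^4b,\qquad K=R^2,\qquad\beta=e^{-3K}.
\end{gathered}
\end{equation}
Thus $K=O(\Lambda)$ in the Gaussian case and $K=O(\Lambda^2)$ on the hypercube. The next result replaces the membership test of Lemma~\ref{lem:probe} by noisy examples.

\begin{proposition}[Direction Retrieval from Noisy Labels]\label{prop:retrieve}
There is an algorithm \textsc{Retrieve} that, given $\tau$, $\delta\in(0,1)$ and a sampler for $\psi$, draws $d^{O(K)}/\delta$ samples, runs in time $d^{O(K)}\poly(1/\delta)$, and outputs a nonempty list of $O(e^{2K}\log(2/\delta))$ unit vectors. Suppose that a unit vector $a$ and a function $\psi_0$ with values in $[-1,1]$ satisfy the following.
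\begin{itemize}
\item[(a)] (Signal.) $\|\psi^{\le1}\|_2\ge\tau$.
\item[(b)] (One-sidedness.) $\|\psi-\psi_0\|_2\le\beta$, and $\sign(\psi_0(x))\,a\cdot x\ge-s$ for almost every $x$ with $\psi_0(x)\ne0$.
\end{itemize}
Then, with probability at least $1-\delta$, the list contains a vector within distance $0.1$ of $a$.
\end{proposition}

The proof is in Appendix~\ref{app:retrieve}. Applying the proposition at $J$ successive scales gives our main technical result. The values of $\tau$ and $J$ are fixed in Lemma~\ref{lem:regular}.

\begin{theorem}[Covering the Consistent Halfspaces]\label{thm:cover}
Let $\eps\in(0,1/2)$. Given a sampler for $\rho$, Algorithm~\ref{alg} outputs a list of pairs $(\ell,\Delta)$, where $\ell$ is affine and $\Delta>0$. For each halfspace $f$ with $\rho f\ge0$ $\mu$-almost everywhere, with probability at least $0.99$ some pair satisfies
\begin{equation}\label{eq:cover}
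\mu\big(|\ell|>\Delta\text{ and }\sign(\ell)\ne f\big)\le\eps\qquad\text{and}\qquad\E_\mu\big[|\rho|\,\one\{|\ell|\le\Delta\}\big]\le\eps.
\end{equation}
For $\mu=\gamma$, the algorithm draws $d^{O(\log1/\eps)}$ samples and runs in time $d^{O(\log1/\eps)}2^{O(\log^21/\eps)}$. On the hypercube it runs in time $\exp(O(\log^8d+\log^{24}(1/\eps)))$.
\end{theorem}

\begin{algorithm}[h]
\caption{Cover for Noisy Halfspaces}\label{alg}
\KwIn{A sampler for $\rho$, parameter $\eps$}
Take $\tau,J$ from Lemma~\ref{lem:regular}. Set $\delta=1/(100J)$, $\Delta_j=2^{-j}s_0$ and $\Lst_0=\{0\}$.\\
\For{$j=0,\dots,J-1$}{
Draw a fresh batch of samples, to be shared by all calls in this round. Set $\Lst_{j+1}=\emptyset$.\\
\For{$\ell\in\Lst_j$}{
Run \textsc{Retrieve} on $\rho\,\one\{|\ell|\le\Delta_j\}$.\\
For each returned $\hat a$, each $\lambda\in\{0,0.1,\dots,1\}$ and each $\hat c\in\{-1,-0.9,\dots,1\}$, add $x\mapsto\ell(x)+2^{-j}(\lambda\,\hat a\cdot x+\hat c)$ to $\Lst_{j+1}$.
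}}
\textbf{Output} all pairs $(\ell,\Delta_j)$ with $0\le j\le J$ and $\ell\in\Lst_j$.
\end{algorithm}

We outline how the cover is built and used. The full proofs are in Appendix~\ref{app:learn}.

\paragraph{Stage I: Building the Cover.}
Write the target as $\sign(\ell^*)$ with $\|\ell^*\|_2=1$, and suppose that $\ell\in\Lst_j$ has $\|\ell-\ell^*\|_2\le2^{-j}$. The first condition in \eqref{eq:cover} then follows from a tail bound. If the second condition fails, the restriction of $\rho$ to the band has the signal required by Proposition~\ref{prop:retrieve}. On the band, $\ell$ is small and $\ell^*$ has the sign of $\rho$. This gives one-sidedness in the direction of $\ell^*-\ell$, so $\Lst_{j+1}$ contains a function twice as close to $\ell^*$. At the last scale the band is so thin that the second condition must hold.

\paragraph{Stage II: Selecting a Hypothesis.}
The algorithm cannot tell which pair satisfies \eqref{eq:cover}, since it does not observe $|\rho|$. It can, however, estimate the error of every $\sign(\ell)$ on the list and keep the best one. This gives the following results.

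\begin{theorem}[Gaussian Marginals]\label{thm:gauss}
Let $\eps\in(0,1/2)$ and $m=\log(1/(\sigma\eps))$. Suppose that $\D$ has general Massart noise and its marginal is $\sigma$-smooth with respect to $\gamma$. There is an algorithm that draws $d^{O(m)}$ examples, runs in time $d^{O(m)}2^{O(m^2)}$, and with probability at least $0.9$ outputs a halfspace of error at most $\opt+\eps$.
\end{theorem}

\begin{theorem}[Hypercube Marginals]\label{thm:cube}
If the marginal is instead $\sigma$-smooth with respect to the uniform measure on $\{\pm1\}^d$, the same guarantee is achieved in time $\exp(O(\log^8d+m^{24}))$.
\end{theorem}

\subsection{Reliable Learning}

For reliable learning, we apply Theorem~\ref{thm:cover} to the density of the negative examples. A halfspace without false positives is consistent with the negation of this density. The band of the good pair contains few negative examples, so we can label all of it positive.

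\begin{theorem}[Reliable Learning of Halfspaces]\label{thm:reliable}
Under $\sigma$-smooth marginals, halfspaces can be reliably learned by halfspaces with probability at least $0.9$. The resources are those of Theorem~\ref{thm:gauss} for $\mu=\gamma$, and those of Theorem~\ref{thm:cube} on the hypercube.
\end{theorem}

\section{Statistical Query Lower Bounds}\label{sec:sq}

An SQ algorithm \cite{Kea98} with tolerance $\phi$ sees $\D$ only by submitting functions $q(x,y)$ with values in $[-1,1]$. For each one it receives $\E_\D[q]$ up to an error of $\phi$. Our learners use the data only to estimate expectations, so this is the natural model for comparison.

For Gaussian marginals, SQ lower bounds of $d^{\Omega(\log1/\eps)}$ are known for general Massart noise \cite{DKKTZ22} and for reliable learning \cite{DRZ24}. The following statement shows that Theorem~\ref{thm:cube} cannot be made polynomial either. The construction is in essence that of \cite{Fel11,CKMY20}, and we include a short proof in Appendix~\ref{app:sq} only for completeness.

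\begin{proposition}[SQ Lower Bound on the Hypercube]\label{prop:sq}
Let $k$ be sufficiently large, $d\ge k^2$ and $\eps=2^{-k}/100$. Suppose that an SQ algorithm makes $n$ queries of tolerance $\phi$ and, with probability at least $2/3$, learns halfspaces to error $\opt+\eps$ under the uniform measure on $\{\pm1\}^d$ with noise rates $\eta(x)\le0.4$. Then $n/\phi^2\ge d^{k/8}/2$.
\end{proposition}

\appendix

\section{Notation and Basic Definitions}

For $\alpha\in\mathbb{N}^d$, let $h_\alpha$ be the Hermite polynomial of multi-degree $\alpha$, normalized in $L^2(\gamma)$, and let $|\alpha|=\sum_i\alpha_i$. If $\alpha\in\{0,1\}^d$, then $h_\alpha(z)=\prod_iz_i^{\alpha_i}$. The functions $h_\alpha$ form an orthonormal basis of $L^2(\mu)$, where $\alpha$ ranges over $\mathbb{N}^d$ in the Gaussian case and over $\{0,1\}^d$ on the hypercube. All sums over $\alpha$ use this range. We write $\hat\psi(\alpha)=\E_\mu[\psi h_\alpha]$.

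The \emph{smoothing} of a bounded function $\psi$ is the function
\[
F_\psi(z)=\sum_\alpha\kappa^{|\alpha|}\hat\psi(\alpha)h_\alpha(z),\qquad z\in\R^d.
\]
For both reference measures we regard it as an element of $L^2(\gamma)$, where $\|F_\psi\|_{L^2(\gamma)}\le\|\psi\|_2$.

In the Gaussian case, let $Z=\R^d$ and $\mu_z=\mathcal{N}(\kappa z,(1-\kappa^2)I)$. On the hypercube, let $Z=\{z:\|\kappa z\|_\infty\le1\}$, and for $z\in Z$ let $\mu_z$ be the product measure on $\{\pm1\}^d$ with mean $\kappa z$.

\section{Additional Tools}

\begin{lemma}[Properties of the Smoothing]\label{lem:smooth}
For $z\in Z$ we have $F_\psi(z)=\E_{\mu_z}[\psi]$. For such $z$, every unit vector $a$ and every $t\ge0$,
\[
\pr_{x\sim\mu_z}[a\cdot x\ge\kappa\,a\cdot z+t]\le e^{-t^2/2}.
\]
Moreover, $\gamma(\R^d\setminus Z)\le(\kappa\tau/4)^4$.
\end{lemma}

\begin{proof}
The identity is Mehler's formula in the Gaussian case and follows from multilinearity on the hypercube. The tail bound is the Gaussian tail bound or Hoeffding's inequality. The last claim concerns only the hypercube, where
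\[
\gamma(\R^d\setminus Z)\le2de^{-1/(2\kappa^2)}=2d\tau^{40}\le2\tau^{39}.
\]
Since $\Lambda\le1/\tau$ and $\tau\le1/10$, we have $(\kappa\tau/4)^4=\tau^4/(256\cdot6400\Lambda^2)\ge\tau^{13}$.
\end{proof}

The next lemma is the standard level-one inequality.

\begin{lemma}[Mean of a Conditioned Gaussian]\label{lem:level}
If $\gamma(E)=p>0$ and $v=\E_{g\sim\gamma}[g\mid g\in E]$, then $\|v\|^2\le2\ln(1/p)$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $e^{\|v\|^2}\le\E[e^{v\cdot g}\mid g\in E]\le e^{\|v\|^2/2}/p$.
\end{proof}

For the hypercube we need two published results.

\begin{fact}[{\cite[Theorems 7 and 2]{DDFS14}}]\label{fact:ddfs}
Let $f$ be a halfspace on $\{\pm1\}^d$, and let $\zeta\in(0,1/2)$.
\begin{itemize}
\item[(i)] If $g:\{\pm1\}^d\to[-1,1]$ and $\|(f-g)^{\le1}\|_2\le\zeta$, then $\|f-g\|_1\le2^{-\Omega(\log^{1/3}(1/\zeta))}$.
\item[(ii)] There is a halfspace $\sign(v\cdot x-t)$ that differs from $f$ on at most a $\zeta$ fraction of the cube, where $v\in\mathbb{Z}^d$ and $\|v\|^2\le d\,(1/\zeta)^{O(\log^2(1/\zeta))}$.
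\end{itemize}
\end{fact}

\begin{lemma}[Choice of Parameters]\label{lem:regular}
For $\eps\in(0,1/2)$ one can choose an admissible $\tau\le\eps/4$ and an integer $J\ge1$, depending only on $\mu$ and $\eps$, with the following property. For every halfspace $f$ there is an affine $\ell^*$ with $\|\ell^*\|_2=1$ such that
\begin{itemize}
\item[(a)] $\mu(\sign(\ell^*)\ne f)\le\beta^2$;
\item[(b)] $\mu(|\ell^*|\le2^{1-J}s_0)\le\eps/2$;
\item[(c)] every $\psi$ with values in $[-1,1]$, $\psi f\ge0$ almost everywhere and $\|\psi\|_1>\eps$ satisfies $\|\psi^{\le1}\|_2\ge\tau$.
\end{itemize}
In the Gaussian case, $\Lambda$ and $J$ are $O(\log1/\eps)$. On the hypercube, $\Lambda=O(\log d+\log^3(1/\eps))$ and $J=O(\Lambda^6)$.
\end{lemma}

\begin{proof}
\emph{Gaussian case.} Write $f=\sign(\ell^*)$ with $\|\ell^*\|_2=1$, so (a) holds. The value $\ell^*(x)$ is distributed as $\mathcal{N}(t,\nu^2)$ with $t^2+\nu^2=1$. We claim that
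\begin{equation}\label{eq:anti}
\gamma(|\ell^*|\le\zeta)\le2\zeta\qquad\text{for }0\le\zeta\le1/4.
\end{equation}
If $\nu\ge1/2$, the density is at most $1$ everywhere. If $\nu<1/2$, the interval $[-1/4,1/4]$ is at distance at least $0.6$ from $t$. At that distance from its mean, every normal density is at most $1/(0.6\sqrt{2\pi e})<1$. The case $\nu=0$ is trivial. This proves \eqref{eq:anti}.

Take $\tau=\eps^2/8$, and let $J$ be the least integer with $2^{1-J}s_0\le\eps/4$. Then (b) follows from \eqref{eq:anti}. For (c),
\[
\|\psi^{\le1}\|_2\ge\E[\psi\ell^*]=\E[|\psi||\ell^*|]\ge\frac\eps4\Big(\|\psi\|_1-\gamma\big(|\ell^*|\le\tfrac\eps4\big)\Big)\ge\frac{\eps^2}8.
\]

\emph{Hypercube.} Take $\tau=\min\{1/d,\exp(-C\ln^3(1/\eps))\}$ for a large constant $C$. For $\psi$ as in (c), the function $g=f-\psi$ has values in $[-1,1]$. So (c) is the contrapositive of Fact~\ref{fact:ddfs}(i).

Next apply Fact~\ref{fact:ddfs}(ii) with $\zeta=\beta^2$. Since $v\cdot x$ is an integer, we may take $t$ to be a half-integer with $|t|\le\|v\|_1+1$. Let $\ell^*$ be $v\cdot x-t$ divided by its norm. Then (a) holds, and at every point of the cube
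\[
|\ell^*(x)|\ge d^{-O(1)}\exp(-O(\log^3(1/\beta)))\ge\exp(-O(\Lambda^6)).
\]
Hence the set in (b) is empty for a suitable $J=O(\Lambda^6)$.
\end{proof}

\section{Approximate Direction Retrieval}

\subsection{Retrieval from a Set}\label{app:probe}

\begin{proof}[Proof of Lemma~\ref{lem:probe}]
Let $u,g\sim\gamma$ be independent. Then $z=(u+g)/\sqrt2$ and $z'=(g-u)/\sqrt2$ are also independent standard Gaussians. Let $A_0=A\cap\{z:a\cdot z\ge-b\}$, and define
\[
p_0(u)=\pr[z\in A_0\mid u],\qquad p_1(u)=\pr[z\in A\setminus A_0\mid u],\qquad p=p_0+p_1.
\]
Call a center $u$ \emph{good} if
\[
a\cdot u\le-R,\qquad p_0(u)\ge e^{-R^2/2-4Rb},\qquad p_1(u)\le e^{-2R^2}.
\]

\paragraph{Good Centers Are Not Too Rare.}
The set $A_1=A_0\cap\{z:a\cdot z\le2b\}$ has measure at least $e^{-b^2}-e^{-5R^2}-e^{-2b^2}\ge e^{-b^2}/2$. Put $t=\sqrt2R+2b$. If $z\in A_1$ and $a\cdot z'\ge t$, then $a\cdot u=a\cdot(z-z')/\sqrt2\le-R$. Integrating the Gaussian density over $[t,t+1]$ gives $\pr[a\cdot z'\ge t]\ge e^{-t^2/2-t-3/2}$. We also have $t^2/2=R^2+2\sqrt2Rb+2b^2$. Using $b\ge2$ and $R=10^4b$, we obtain
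\[
\E\big[p_0(u)\one\{a\cdot u\le-R\}\big]\ge\tfrac12e^{-b^2}e^{-t^2/2-t-3/2}\ge2e^{-R^2-4Rb}.
\]
Since $\gamma(a\cdot u\le-R)\le e^{-R^2/2}$, the centers with $p_0(u)<e^{-R^2/2-4Rb}$ contribute at most $e^{-R^2-4Rb}$ to this expectation. As $p_0\le1$, the first two conditions therefore hold together with probability at least $e^{-R^2-4Rb}\ge e^{-2R^2}$.

We have $\E[p_1(u)]\le e^{-5R^2}$, so by Markov's inequality the third condition fails with probability at most $e^{-3R^2}$. Hence $u$ is good with probability at least $e^{-2R^2}/2$.

\paragraph{A Good Center Reveals the Direction.}
Fix a good $u$, and let $v=\E[g\mid u,\ z\in A]$. Note that $p\ge e^{-R^2/2-4Rb}\ge e^{-0.6R^2}$. Lemma~\ref{lem:level} gives
\[
\|v\|^2\le R^2+8Rb.
\]
Whenever $z\in A_0$, we have $a\cdot g=\sqrt2\,a\cdot z-a\cdot u\ge R-\sqrt2b$. By the Cauchy--Schwarz inequality, the event $z\in A\setminus A_0$ contributes at least $-\sqrt{p_1}$ to $\E[(a\cdot g)\one\{z\in A\}\mid u]$. So
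\[
a\cdot v\ge\frac{p_0(R-\sqrt2b)-\sqrt{p_1}}{p}\ge R-\sqrt2b-\frac{Rp_1+\sqrt{p_1}}p\ge R-2b.
\]
The two estimates give
\[
\|v-Ra\|^2\le(R^2+8Rb)-2R(R-2b)+R^2=12Rb\le(0.04R)^2.
\]

\paragraph{Sampling Error.}
Given $u$, the vector $\hat v$ has mean $pv$, and $\E\|\hat v-pv\|^2\le d/n\le e^{-2R^2}$. With probability at least $1/2$, we thus have $\|\hat v-pv\|\le\sqrt2e^{-R^2}\le0.01pR$. In that case $\|\hat v/(pR)-a\|\le0.05$. Normalizing a vector at most doubles its distance from a unit vector, which completes the proof.
\end{proof}

\subsection{Retrieval from Noisy Labels}\label{app:retrieve}

\begin{proof}[Proof of Proposition~\ref{prop:retrieve}]
Let $r=\lceil\log_2(2/\beta)\rceil=O(K)$. The algorithm has two steps.
\begin{enumerate}
\item Draw $N=\lceil8(d+1)^r/(\delta\beta^2)\rceil$ samples. For $|\alpha|\le r$, let $c_\alpha$ be the empirical mean of $\xi h_\alpha(x)$. Set $\hat F=\sum_{|\alpha|\le r}\kappa^{|\alpha|}c_\alpha h_\alpha$.
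\item For each $\omega\in\{\pm1\}$, let $A_\omega=\{z\in Z:\omega\hat F(z)\ge2\theta\}$. Run $\textsc{Probe}(A_\omega)$ independently $\lceil4e^{2K}\ln(2/\delta)\rceil$ times, and add $\omega$ times each returned vector to the list.
\end{enumerate}
The resource bounds follow directly. In the rest of the proof, norms of functions of $z$ are taken under $\gamma$, and we write $F=F_\psi$.

\paragraph{The Estimate Is Accurate.}
Each $c_\alpha$ has mean $\hat\psi(\alpha)$ and variance at most $1/N$, and there are at most $(d+1)^r$ of them. By Markov's inequality, $\sum_{|\alpha|\le r}(c_\alpha-\hat\psi(\alpha))^2\le\beta^2/4$ with probability at least $1-\delta/2$. Assume that this holds. The terms of $F$ of degree above $r$ have norm at most $2^{-r}\le\beta/2$. Therefore
\begin{equation}\label{eq:acc}
\|\hat F-F\|_2\le\beta\qquad\text{and}\qquad\|\hat F-F_{\psi_0}\|_2\le2\beta.
\end{equation}
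We will also use two consequences of \eqref{eq:par}: $\theta^2\ge e^{-b^2}$, and $4\beta^2/\theta^2\le e^{-5K}\le\theta^2$.

\paragraph{One of the Sets Is Large.}
Let $l=F^{\le1}/\|F^{\le1}\|_2$. By (a), $\E[Fl]\ge\kappa\tau$. An affine function of norm one has $\|l\|_4\le3^{1/4}<2$. H\"older's inequality and Lemma~\ref{lem:smooth} then give
\[
\E\big[|Fl|\one_{\R^d\setminus Z}\big]\le\|F\|_2\,\|l\|_4\,\gamma(\R^d\setminus Z)^{1/4}\le\kappa\tau/2.
\]
Hence $\|F\one_Z\|_2\ge\E[Fl\one_Z]\ge\kappa\tau/2=4\theta$. Since $|F|\le1$ on $Z$, the set $Z\cap\{|F|\ge3\theta\}$ has measure at least $16\theta^2-9\theta^2=7\theta^2$. Fix a sign $\omega$ with $\gamma(Z\cap\{\omega F\ge3\theta\})\ge3\theta^2$. By \eqref{eq:acc} and Chebyshev's inequality,
\[
\gamma(A_\omega)\ge3\theta^2-\beta^2/\theta^2\ge\theta^2\ge e^{-b^2}.
\]

\paragraph{That Set Is One-Sided.}
By \eqref{eq:acc}, all of $A_\omega$ except a set of measure $4\beta^2/\theta^2\le e^{-5R^2}$ satisfies $\omega F_{\psi_0}(z)\ge\theta$. Fix such a point $z$. Since $|\psi_0|\le1$, we have $\mu_z(\omega\psi_0>0)\ge\theta$. The measure $\mu_z$ is absolutely continuous with respect to $\mu$, so (b) yields
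\[
\pr_{x\sim\mu_z}[\omega a\cdot x\ge-s]\ge\theta.
\]
By the tail bound in Lemma~\ref{lem:smooth}, this forces $\kappa\,\omega a\cdot z\ge-s-\sqrt{2\ln(1/\theta)}$. That is, $\omega a\cdot z\ge-b$.

Lemma~\ref{lem:probe} therefore applies to the set $A_\omega$ and the vector $\omega a$. Each run succeeds with probability at least $e^{-2K}/4$, so all runs fail with probability at most $\delta/2$.
\end{proof}

\section{Learning Halfspaces from the Cover}\label{app:learn}

\subsection{Constructing the Cover}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Fix $f$ and take $\ell^*$ from Lemma~\ref{lem:regular}. Let $\rho_0=\rho\,\one\{\sign(\ell^*)=f\}$. Then $\rho_0\ell^*\ge0$ almost everywhere and $\|\rho-\rho_0\|_2\le\beta$.

Call $\ell\in\Lst_j$ \emph{close} if $\|\ell^*-\ell\|_2\le2^{-j}$. The function $0\in\Lst_0$ is close. For a close $\ell$, write
\begin{equation}\label{eq:diff}
2^j(\ell^*(x)-\ell(x))=w\cdot x+c,\qquad\|w\|\le1,\quad|c|\le1.
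\end{equation}
The Gaussian or Hoeffding tail bound gives
\begin{equation}\label{eq:tail}
\mu(|\ell^*-\ell|>\Delta_j)\le\mu\big(|w\cdot x|>\sqrt{2\Lambda}\big)\le2\tau.
\end{equation}
If $|\ell(x)|>\Delta_j$ and $|\ell^*(x)-\ell(x)|\le\Delta_j$, then $\ell(x)$ and $\ell^*(x)$ have the same sign. So every close $\ell$ satisfies the first condition of \eqref{eq:cover}, because $2\tau+\beta^2\le\eps$.

\paragraph{One Round.}
Let $j<J$, and condition on the earlier rounds. Fix a close $\ell\in\Lst_j$ that violates the second condition of \eqref{eq:cover}. We claim that $\Lst_{j+1}$ contains a close function with probability at least $1-\delta$.

Choose $\hat c$ within $0.05$ of $c$. If $\|w\|<1/4$, the choice $\lambda=0$ gives a function within distance $0.3\cdot2^{-j}$ of $\ell^*$, and we are done.

Suppose that $\|w\|\ge1/4$. Let $a=w/\|w\|$, $B=\{|\ell|\le\Delta_j\}$, $\psi=\rho\one_B$ and $\psi_0=\rho_0\one_B$. We check the two hypotheses of Proposition~\ref{prop:retrieve}.
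\begin{itemize}
\item[(a)] We have $\psi f\ge0$ almost everywhere and $\|\psi\|_1>\eps$. So $\|\psi^{\le1}\|_2\ge\tau$ by Lemma~\ref{lem:regular}(c).
\item[(b)] Clearly $\|\psi-\psi_0\|_2\le\beta$. For almost every $x$ with $\psi_0(x)\ne0$, we have $\sign(\psi_0(x))\ell^*(x)\ge0$ and $2^j|\ell(x)|\le s_0$. By \eqref{eq:diff}, $\sign(\psi_0(x))\,w\cdot x\ge-(s_0+1)$. Dividing by $\|w\|$ gives $\sign(\psi_0(x))\,a\cdot x\ge-s$.
\end{itemize}
The batch of round $j$ is independent of $\ell$. So with probability at least $1-\delta$, some returned $\hat a$ satisfies $\|\hat a-a\|\le0.1$. Choose $\lambda$ within $0.05$ of $\|w\|$. Then $\|\lambda\hat a-w\|\le0.15$, and the corresponding member of $\Lst_{j+1}$ is within distance $0.2\cdot2^{-j}$ of $\ell^*$. This proves the claim.

\paragraph{Termination.}
Apply the claim to one close function in each round. With probability at least $1-J\delta=0.99$, either some round has a close function satisfying \eqref{eq:cover}, or $\Lst_J$ contains a close function $\ell$. In the latter case, \eqref{eq:tail} and Lemma~\ref{lem:regular}(b) give
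\[
\mu(|\ell|\le\Delta_J)\le\mu(|\ell^*|\le2\Delta_J)+2\tau\le\eps.
\]
Since $|\rho|\le1$, the pair $(\ell,\Delta_J)$ satisfies \eqref{eq:cover}.

\paragraph{Resources.}
For both reference measures $\log J=O(K)$. Each round therefore multiplies the size of the list by $e^{O(K)}$. The algorithm draws $d^{O(K)}$ samples in total and runs in time $e^{O(JK)}d^{O(K)}$. In the Gaussian case, $J$ and $K$ are $O(\log1/\eps)$. On the hypercube, $K=O(\Lambda^2)$ and $J=O(\Lambda^6)$, so the time is $\exp(O(\Lambda^8))$.
\end{proof}

\subsection{General Massart Noise}

\begin{proof}[Proof of Theorems~\ref{thm:gauss} and~\ref{thm:cube}]
Define
\[
\rho(x)=\sigma\,\frac{dQ}{d\mu}(x)\,\E[y\mid x],
\]
which is zero where the density vanishes. By smoothness, $|\rho|\le1$ and the pair $(x,\sigma y)$ is a sampler for $\rho$. The noise assumption says that $\rho f\ge0$. For every classifier $h$,
\[
\pr[h(x)\ne y]-\opt=\E_Q\big[\,|\E[y\mid x]|\,\one\{h\ne f\}\big]=\sigma^{-1}\E_\mu\big[|\rho|\,\one\{h\ne f\}\big].
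\]
Run Algorithm~\ref{alg} with accuracy $\eps_0=\sigma\eps/8$. For a pair satisfying \eqref{eq:cover}, the halfspace $h=\sign(\ell)$ has excess error at most $2\eps_0/\sigma=\eps/4$.

Let $S$ be the size of the list. Using $O(\log S/\eps^2)$ fresh examples, we estimate the errors of all listed halfspaces to within $\eps/8$, with probability at least $0.99$. The halfspace with the smallest estimate has error at most $\opt+\eps/2$.
\end{proof}

\subsection{Reliable Learning}

\begin{proof}[Proof of Theorem~\ref{thm:reliable}]
Fix a halfspace $f$ that has no false positives and has false negative rate at most $\opt_-+\eps/8$. Define
\[
\rho(x)=-\sigma\,\frac{dQ}{d\mu}(x)\,\pr[y=-1\mid x].
\]
The pair $(x,-\sigma\one\{y=-1\})$ is a sampler for $\rho$. Almost every point with $\rho(x)\ne0$ has $f(x)=-1$, so $\rho f\ge0$.

Run Algorithm~\ref{alg} with accuracy $\eps_0=\sigma\eps/8$, and turn each pair into the halfspace $h=\sign(\ell+\Delta)$. Consider a pair satisfying \eqref{eq:cover}.

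If $h(x)=1$ and $f(x)=-1$, then either $|\ell(x)|\le\Delta$, or $\ell(x)>\Delta$ and $\sign(\ell(x))\ne f(x)$. So the false positive rate of $h$ is
\[
\sigma^{-1}\E_\mu\big[|\rho|\,\one\{h=1\}\big]\le2\eps_0/\sigma=\eps/4.
\]
If $h(x)=-1$ and $f(x)=1$, then $\ell(x)<-\Delta$ and $\sign(\ell(x))\ne f(x)$. This event has $Q$-measure at most $\eps_0/\sigma$. So the false negative rate of $h$ is at most $\opt_-+\eps/4$.

As before, estimate both rates of every candidate to within $\eps/8$. Among the candidates with estimated false positive rate at most $\eps/2$, output the one with the smallest estimated false negative rate. Its true rates are at most $5\eps/8$ and $\opt_-+\eps/2$.
\end{proof}

\section{SQ Lower Bound on the Hypercube}\label{app:sq}

\begin{proof}[Proof of Proposition~\ref{prop:sq}]
Write $\chi_T(x)=\prod_{i\in T}x_i$. For $S\subseteq[d]$ with $|S|=k$, let $f_S$ be the halfspace that equals $1$ exactly when $x_i=1$ for all $i\in S$. Define
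\[
\varphi_S=2^{-k}\sum_{T\subseteq S,\ |T|>k/4}\chi_T=\one\{f_S=1\}-2^{-k}\sum_{T\subseteq S,\ |T|\le k/4}\chi_T.
\]
For large $k$, the subtracted term is at most $0.1$ in absolute value. Let $\D_S$ have a uniform marginal and $\E[y\mid x]=\varphi_S(x)/2-1/4$. Then $f_S(x)\E[y\mid x]\ge0.2$, so $\D_S$ has noise rates at most $0.4$ with respect to $f_S$.

Let $S$ be uniformly random, and fix the coins of the algorithm. Consider the run in which every query is answered as if $\E[y\mid x]=-1/4$ everywhere. Write a query of this run as $q_0(x)+yq_1(x)$, where $|q_1|\le1$. Under $\D_S$, the error of the answer is $|\E[q_1\varphi_S]|/2$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\E_S\big(\E[q_1\varphi_S]\big)^2\le\sum_{|T|>k/4}\hat q_1(T)^2\,\pr[T\subseteq S]\le(k/d)^{k/4}\le d^{-k/8}.
\]
So all of these answers are valid for $\D_S$, except with probability at most $nd^{-k/8}/\phi^2$.

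The output $h$ of this run does not depend on $S$. If $h$ has excess error at most $\eps$ under $\D_S$, then $\mu(h\ne f_S)\le5\eps=2^{-k}/20$. Distinct functions $f_S$ disagree on at least a $2^{-k}$ fraction of the cube, so this holds for at most one $S$. Therefore
\[
\frac23\le\frac{nd^{-k/8}}{\phi^2}+\binom dk^{-1},
\]
and the claim follows.
\end{proof}

\end{document}
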